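\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The boundary and the equations\\of tensor rings of bond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the orbit closure of the $2\times2$ matrix multiplication tensor
is cut out, as a set, by explicit polynomials of degrees $5$, $9$, $12$ and $24$.
For every $N\ge3$ we classify all degenerations of the trace of a product of $N$
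matrices of size $2\times 2$, and deduce that the boundary of its orbit has exactly
$N+1$ components. This solves a problem of Landsberg, Qi and Ye for bond
dimension two. We also show that these varieties have set-theoretic equations
whose degrees are bounded independently of $N$.
\end{abstract}

\section{Introduction}

Let $V_1,\dots,V_N$ be finite dimensional complex vector spaces. A \emph{tensor}
is a multilinear form on $V_1\times\dots\times V_N$, and a \emph{restriction}
of a tensor is its composition with arbitrary linear maps, one in each factor.
Let $M$ be the algebra of complex $2\times2$ matrices and put
\[
 \mu_N(x_1,\dots,x_N)=\tr(x_1x_2\cdots x_N),\qquad x_i\in M .
\]
Denote by $\cR_N$ the set of restrictions of $\mu_N$ to
$V_1\times\dots\times V_N$, and by $\cX_N$ its closure. The elements of $\cR_N$
are the \emph{tensor rings}, or periodic matrix product states, of bond dimension
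two. If all $V_i$ have dimension $4$, then $\cX_N$ is the closure of the
$\mathbf{GL}_4^N$-orbit of $\mu_N$. The tensor $\mu_3$ is $2\times2$ matrix
multiplication.

The tensors given by a network on a tree form a closed set, defined by minors
of flattenings \cite{YL}. Grasedyck asked whether closedness persists for cycles.
Landsberg, Qi and Ye \cite{LQY} showed that it does not. They found a
component of the boundary of the orbit of $\mu_3$ which is not contained in $\cR_3$,
and posed the problem of finding the codimension one components of the boundary,
for arbitrary bond dimensions \cite[\S3]{LQY}. Barthel, Lu and Friesecke \cite{BLF}
studied a boundary point for rings of any length, the two-domain state.
Christandl, Gesmundo, Stilck Fran\c{c}a and Werner \cite{CGFW} gave a variational
method which reaches the boundary points of a prescribed approximation degree.
Equations of $\cX_N$ in a few small formats appear in \cite{BDG}. Recently
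Bernardi and Gesmundo \cite{BG} obtained complete set-theoretic equations of
$\cX_3$ when one factor has dimension $2$, and in the format $3\times3\times3$.

Here we determine all points of $\cX_N$, for every $N$ and in every format.
We use the algebra $M$ and three other algebras of dimension four:
\begin{itemize}
\item $E$ has a basis $e_1,e_2,u,v$, where $e_1,e_2$ are orthogonal idempotents
with sum $1$, and $u=e_1ue_2$, $v=e_2ve_1$, $uv=vu=0$;
\item $\Lambda$ is the exterior algebra on two generators;
\item $S=\C\oplus\C^3$, where $\C^3$ is an ideal of square zero.
\end{itemize}
For an algebra $O$ and an index $j$ let
\begin{equation}\label{deftau}
 \tau_{O,j}(x_1,\dots,x_N)=x_j(x_{j+1}\cdots x_Nx_1\cdots x_{j-1}),
 \qquad x_j\in O^*,\quad x_i\in O\ \ (i\ne j).
\end{equation}
We prove that $\cX_N$ consists exactly of the restrictions of the tensors
$\tau_{O,j}$ with $O\in\{M,E,\Lambda,S\}$. It is classical that these four
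algebras are degenerations of $M$; see \cite{Gab}. The point is that degenerating
the $N$ factors independently gives nothing else. It follows that the boundary
of the orbit of $\mu_N$ has $N+1$ components, and that approximation degree two
suffices for all $N$.

We also give explicit set-theoretic equations of $\cX_3$ in every format.
For general $N$ we show that membership in $\cX_N$ is decided by grouping the
factors into a bounded number of arcs. So $\cX_N$ is defined in bounded degree,
as Draisma and Kuttler \cite{DK} proved for tensors of bounded border rank.
For $N\ge4$ our equations are not explicit. We make no claim about generators
of the ideals, or about larger bond dimensions.

The paper is arranged as follows. Section \ref{sec:alg} exhibits points of $\cX_N$.
Section \ref{sec:char} states the equations of $\cX_3$ and shows that they are
necessary, and \S\ref{sec:cases} shows that they are sufficient.
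Section \ref{sec:points} contains the classification for all $N$, and
\S\ref{sec:bounded} the degree bound.

\section{Some degenerations of $\mu_N$}\label{sec:alg}

Restrictions of points of $\cX_N$ are again in $\cX_N$. Let $e_{ij}$ be the
matrix units. For $t\ne0$ the following are bases of $M$:
\begin{equation}\label{bases}
 (e_{11},e_{22},e_{12},te_{21}),\qquad
 (1,te_{12},te_{21},t^2e_{11}),\qquad
 (1,te_{11},te_{12},te_{21}).
\end{equation}
Their structure constants are polynomials in $t$, which at $t=0$ define
$E,\Lambda,S$ respectively. Since $\tau_{M,j}\cong\mu_N$, we get the
following lemma.

\begin{lemma}\label{easy}
For $O\in\{M,E,\Lambda,S\}$, all restrictions of $\tau_{O,j}$ lie in $\cX_N$.
\end{lemma}

Each of $M,E,\Lambda$ has a linear form $\lambda$ such that the pairing
$\lambda(xy)$ is nondegenerate. Take the trace, the sum of the coefficients of
$u$ and $v$, and the top coefficient respectively. Let $\nu$ be the algebra
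automorphism with $\lambda(xy)=\lambda(\nu(y)x)$. Identify $O^*$ with $O$ by
$\lambda$ and apply $\nu$ in the factors $i<j$. This shows that for these three
algebras and every $j$,
\begin{equation}\label{frob}
 \tau_{O,j}\cong\tau_O:=\lambda(x_1x_2\cdots x_N).
\end{equation}

Now let $N=3$ and call the spaces $A,B,C$. Cyclic shifts and transposition of
matrices show that $\cX_3$ is preserved by all permutations of the factors.
The \emph{slice} $T(a)$ is the bilinear form $T(a,\cdot,\cdot)$, and $T(b),T(c)$
are defined likewise. Let $\Alt$ be the space of skew forms on $\C^3\times\C^3$,
and let $\Alt_0=\spn(a_1b_2,a_1b_3,a_2b_3)$, where $a_i,b_j$ are the coordinates.

\begin{lemma}\label{members}
A tensor $T$ on $A\times B\times C$ is in $\cX_3$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\dim A\le2$ and $\dim B\le2$.
\item[(b)] $\dim A\le3$ and $T=\beta(b)F(a,c)+\gamma(c)G(a,b)$, with
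$\beta,\gamma$ linear and $F,G$ bilinear.
\item[(c)] $A=B=\C^3$, and for some bilinear form $F$ the space of slices
$T(C)$ is contained in $\Alt+\C F$ or in $\Alt_0+\C F$.
\item[(d)] $A,B,C$ have dimension $3$, and $T$ vanishes on a product
$A'\times B'\times C'$ of two dimensional subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place $a$ in the first column of a matrix and $b$ in the first row of
another, with zeros elsewhere. The product is $ab^\top$, and every bilinear
form in $a,b$ is a linear function of it.

(b) In coordinates $(\alpha,u),(\beta,v),(\gamma,w)\in\C\oplus\C^3$ we have
$\tau_{S,1}=\alpha\beta\gamma+\beta\,u\cdot w+\gamma\,u\cdot v$.
Substitute $\alpha=0$, $u=a$, $v=G(\cdot,b)$, $w=F(\cdot,c)$.

(c) In the first case we may take $F$ general, and then replace it by its
symmetric part, which is nondegenerate. Identify $\C^3$ with the traceless
matrices so that $F=\tr(ab)$. The entries of $2ab=[a,b]+\tr(ab)1$ span
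$\Alt+\C F$, so $T\in\cR_3$. The second case is a limit of the first, since the
substitution $a_i\mapsto t^ia_i$ moves $\Alt$ to a space tending to $\Alt_0$.

(d) These tensors form a linear space, so we may take $T$ general in it.
In suitable coordinates $(\alpha,u),(\beta,v),(\gamma,w)\in\C\oplus\C^2$,
\begin{align*}
 T={}&\alpha F_1(v,w)+\beta F_2(u,w)+\gamma F_3(u,v)\\
 &+\beta\gamma\,\ell_1(u)+\alpha\gamma\,\ell_2(v)+\alpha\beta\,\ell_3(w)
 +r\alpha\beta\gamma .
\end{align*}
The quadratic form $F_1+F_2+F_3$ on $\C^6$ is nondegenerate, as it is when
all $F_i$ are the dot product. Hence a substitution
$(u,v,w)\mapsto(u+\alpha u_0,v+\beta v_0,w+\gamma w_0)$ removes the $\ell_i$.
Choose bases with $F_1=v\cdot w$ and $F_2=u\cdot w$. We can still change $F_3$
by congruence, and a basis of isotropic vectors gives $F_3=pu_1v_2+qu_2v_1$.
Multiplying $\alpha,\beta,\gamma$ by $\theta^2$ and $u,v,w$ by $\theta^{-1}$
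changes only $r$, so we may assume $r=p+q$. Then $T$ is the trace of
\[
 \begin{bmatrix}\alpha&u_1\\u_2&\alpha\end{bmatrix}
 \begin{bmatrix}\beta&v_1\\v_2&\beta\end{bmatrix}
 \begin{bmatrix}p\gamma&w_2\\w_1&q\gamma\end{bmatrix}.\qedhere
\]
\end{proof}

\section{A characterization of $\cX_3$}\label{sec:char}

\begin{theo}\label{eqs}
A tensor $T$ on $A\times B\times C$ lies in $\cX_3$ if and only if the following
conditions hold for every ordering of the three factors and for all choices
of vectors $a_i\in A$, $b_j\in B$, $c_k\in C$.
\begin{enumerate}
\item[(1)] The flattening $A\to(B\otimes C)^*$ has rank at most $4$.
(Degree $5$.)
\item[(2)] The $3\times3$ minors of $T(s_1a_1+s_2a_2)$ span a space of binary
cubics of dimension at most $2$. (Degree $9$.)
\item[(3)] The Jacobian determinant of the binary quartic
$\det[T(s_1a_1+s_2a_2,b_j,c_k)]_{j,k=1}^4$ and its Hessian is zero.
(Degree $12$.)
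\item[(4)] Put $p_{ij}=(T(a_i,b_j,c_k))_{k=1}^4\in\C^4$ and
\[
 m_i=p_{i1}\wedge p_{i2}\wedge p_{i3},\qquad
 m'_j=p_{1j}\wedge p_{2j}\wedge p_{3j}.
\]
Then $m_1,m_2,m'_1,m'_2\in\bigwedge^3\C^4$ are linearly dependent.
(Degree $12$.)
\item[(5)] For the ternary cubic
$f=\det[T(s_1a_1+s_2a_2+s_3a_3,b_j,c_k)]_{j,k=1}^3$, the map
$\xi\mapsto\xi\cdot f$ on $\mathfrak{sl}_3$ has rank at most $7$.
(Degree $24$.)
\end{enumerate}
\end{theo}

Each condition is the vanishing of certain determinants. Their coefficients
with respect to the auxiliary variables are finitely many polynomials in $T$
of the stated degree. Conditions on coincident roots and on reducible plane
cubics, of the type of (3) and (5), are used in \cite{BG}.

Condition (5) holds if and only if $f$ is reducible or zero. This is Ruppert's
criterion \cite{Ru} for cubics, and it can be checked directly. The general
reducible cubic is equivalent to $z(xy+z^2)$, which is killed by
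$x\partial_x-y\partial_y$. Smooth and irreducible nodal cubics have finite
stabilizers. The annihilator of $y^2z-x^3$ in $\mathfrak{gl}_3$ is spanned by
$y\partial_y-2z\partial_z$, whose trace is not zero.

\begin{proof}[Proof of necessity]
The conditions are closed and pass to restrictions, so it suffices to treat $\mu_3$.
Its slice $T(a)$ is equivalent to the matrix $a\oplus a$. The $3\times3$ minors
of this matrix are multiples of $\det a$, and its determinant is $(\det a)^2$.
This gives (2) and (5). It also gives (3), because the Hessian of $s_1^2s_2^2$ is
proportional to $s_1^2s_2^2$, and the orbit of this quartic is dense in the squares.
Condition (1) is clear.

For (4) we may take general vectors. A substitution
$(a,b,c)\mapsto(ga,bh,h^{-1}cg^{-1})$ makes both the $a_i$ and the $b_j$ bases of
the traceless matrices. The $c_k$ identify $\C^4$ with $M$ in such a way that
$p_{ij}=a_ib_j$. As $a_i^2$ and $b_j^2$ are nonzero scalar matrices, we get
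$1\wedge m_i=1\wedge m'_j=0$. So the four vectors lie in a space of dimension $3$.
\end{proof}

\section{Sufficiency of the conditions of Theorem \ref{eqs}}\label{sec:cases}

Let $T\neq0$ satisfy (1)--(5). A tensor is \emph{concise} if no nonzero vector of
any factor has a zero slice. Dividing each factor by such vectors, we may assume
that $T$ is concise. Then $A,B,C$ have dimension at most $4$.

We use three classical facts. The first two follow from Kronecker's normal
form \cite[Ch.~XII]{Gan}, and the third is \cite[Theorem 1.1]{EH}.
\begin{enumerate}
\item[(K1)] If the kernel of the general member of a matrix pencil is spanned by
a vector of coprime binary forms of degree $d$, then these forms span all binary
forms of degree $d$.
\item[(K2)] A pencil of singular $3\times3$ matrices has, in suitable bases, a zero
block of size $1\times3$, $2\times2$ or $3\times1$.
\item[(EH)] In suitable bases, a linear space of matrices of rank at most $2$ is
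supported on two rows, or on two columns, or on one row and one column, or it
consists of skew $3\times3$ matrices bordered by zeros.
\end{enumerate}
By (EH) and conciseness, if $\dim B\ge3$, $\dim C=4$ and all $T(a)$ have rank at
most $2$, then
\begin{equation}\label{compress}
 T=\beta(b)F(a,c)+\gamma(c)G(a,b),\qquad\beta\ne0,\quad\gamma\ne0.
\end{equation}

\begin{lemma}\label{rank3}
Suppose that $\dim C=4$ and that the general slice $T(a)$ has rank $3$. Then
$\dim B=3$, and there is a linear map $\kappa:A\to C$ of rank at least $2$ such that
$T(a,b,\kappa a')$ is skew in $a,a'$.
\end{lemma}

\begin{proof}
The kernel of the general $T(a)$ in $C$ is spanned by a vector $\kappa(a)$ of coprime
forms of some degree $d$, and $d\ge1$ by conciseness. If $\dim B=4$, define
$\kappa'(a)$ and $d'\ge1$ in the same way from the kernel in $B$. If $\dim B=3$,
put $\kappa'=1$ and $d'=0$. Up to sign, the $3\times3$ minors of $T(a)$ are the entries
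of $h\,\kappa\otimes\kappa'$ for some form $h\ne0$. On a general plane in $A$ the
form $h$ is nonzero, and the entries of $\kappa$, and those of $\kappa'$, remain coprime.
By (K1) the minors span a space of dimension $d+d'+1$ there. So (2) gives $d=1$ and
$d'=0$. The rank of $\kappa$ is at least $2$ since its entries are coprime.
Finally $T(a,b,\kappa a)=0$ for all $a,b$.
\end{proof}

The lemma holds for any ordering of the factors. Now order them so that their
dimensions are $l\le m\le n$. The case $m\le2$ is Lemma \ref{members}(a).
Three cases remain.

\subsection{The case $m=n=3$}

This format is treated in \cite{BG}. We include a proof from our conditions.
Add zero slices so that $l=3$. By Lemma \ref{members}(d) it suffices to find
planes $A',B',C'$ on whose product $T$ vanishes. Suppose there are none.

By (5), $\det T(a)$ vanishes on a plane in $A$. By (K2), some nonzero vector of $B$
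or of $C$ then has a slice of rank at most one. The same holds starting from any
factor, so at least two factors contain such vectors. Say
$T(b_0)=\alpha\otimes\gamma$ and $T(a_0)=\beta\otimes\gamma'$.

Suppose that both slices vanish when $c$ lies in some plane $C'$. Then $T(C')$
is spanned by two bilinear forms on $A/\C a_0\times B/\C b_0$. These have a common zero
$(a_1,b_1)\in\mathbb{P}^1\times\mathbb{P}^1$, and we can take $A'=\spn(a_0,a_1)$,
$B'=\spn(b_0,b_1)$. Otherwise $\alpha,\beta\ne0$ and $\gamma,\gamma'$ are independent.
From $\alpha(a_0)\gamma=\beta(b_0)\gamma'$ we get $a_0\in A':=\ker\alpha$ and
$b_0\in B':=\ker\beta$. Then the linear forms $T(a,b,\cdot)$ with $a\in A'$, $b\in B'$
are all proportional, so they vanish on a plane $C'$. Either way we have a contradiction.

\subsection{The case $m=3$, $n=4$}

We sort the tensors by the ranks of two auxiliary matrices, and use one further
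family of polynomials when both ranks drop. This technique is due to
Friedland \cite{Fr} and Friedland and Gross \cite{FG}, whose matrices make the slices
of a $3\times3\times4$ tensor of border rank four symmetric. Ours make slices skew.

If all $T(a)$ have rank at most $2$, apply \eqref{compress} and Lemma \ref{members}(b).
Otherwise Lemma \ref{rank3} gives $\kappa:A\to C$.

Suppose that $\kappa$ has rank $3$. Write $C=\kappa(A)\oplus\C c_0$. Then
\[
 T(a,b,\kappa a'+\gamma c_0)=\det(a,\omega b,a')+\gamma F(a,b)
\]
for a linear map $\omega:B\to A$ and a bilinear form $F$. For invertible $\omega$
this is in $\cX_3$ by Lemma \ref{members}(c). By closedness the same holds for all $\omega$.

Suppose that $\kappa$ has rank $2$. The skew form $T(a,b,\kappa a')$ descends to the plane
$A/\ker\kappa$, so it is $\beta(b)\det(a,a')$ there, and $\beta\ne0$ by conciseness. Thus
\[
 T(\kappa A)=P\otimes\beta,\qquad P=(\ker\kappa)^\perp\subseteq A^*,\quad \dim P=2 .
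\]
If $l=2$, then $T(C)/(A^*\otimes\beta)$ is a two dimensional space of $2\times2$ matrices,
so it contains one of rank one. In suitable coordinates $\beta=b_3$ and this matrix is
$a_1b_2$. Then $T(C)\supset\Alt_0$, and Lemma \ref{members}(c) applies after adding a
zero slice.

If $l=3$, the roles of $A$ and $B$ can be exchanged. So we may assume that Lemma \ref{rank3}
also gives $\kappa':B\to C$ of rank $2$, with $T(\kappa'B)=\alpha\otimes P'$.
Take general vectors in (4). Under $\bigwedge^3C^*\cong C$, the vectors $m_i$ and $m'_j$ are
nonzero multiples of $\kappa a_i$ and $\kappa'b_j$. Hence (4) says that
$\kappa A\cap\kappa'B\ne0$. This forces $\alpha\in P$ and $\beta\in P'$.
Choose coordinates with $\alpha=a_1$, $P=\spn(a_1,a_2)$, $\beta=b_3$, $P'=\spn(b_2,b_3)$.
Again $T(C)\supset\Alt_0$, and Lemma \ref{members}(c) applies.

\subsection{The case $m=n=4$}\label{case44}

Suppose first that all $T(a)$ are singular. By Lemma \ref{rank3} their rank is at most $2$,
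so \eqref{compress} holds. If $l\le3$ we are done by Lemma \ref{members}(b). Let $l=4$.
By conciseness $F$ has rank $3$ on $A\times\ker\gamma$. So the general $T(b)$ has rank at
least $3$, and it is invertible by Lemma \ref{rank3}. We then exchange $A$ and $B$.

We may thus assume that some $T(a_0)$ is invertible. Use it to identify $C$ with $B^*$.
Then $A$ becomes a subspace of $\End B$ containing $1$, and $T(a,b,c)=c(ab)$.
By Lemma \ref{easy}, $T\in\cX_3$ whenever $A$ lies in a subalgebra
$O\in\{M,E,\Lambda,S\}$ for which $B$ is the regular module $O$ or its dual $O^*$.
By Lemma \ref{rank3},
\begin{equation}\label{not3}
 \text{if } l=4, \text{ then } \dim Ab\ne3 \text{ for general } b\in B.
\end{equation}

For $x\in A$ the coefficients of $\adj(s_1+s_2x)$ have the same span as $1,x,x^2,x^3$.
So by (2) the minimal polynomial of $x$ has degree at most $2$. Eigenvalues of
multiplicities $3$ and $1$ are excluded by (3), since the Hessian of $s_1^3s_2$ is $-9s_1^4$.
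Hence on the traceless part $A_0$ of $A$ we have
\[
 x^2=q(x)\,1
\]
for a quadratic form $q$. Vectors orthogonal for $q$ anticommute.

\medskip\noindent\emph{The rank of $q$ is at least $2$.}
There are anticommuting $x,y\in A_0$ with $x^2=y^2=1$. They generate $M$, and we identify
the module $B$ with $M$. If $l=3$ we are done. If $l=4$, take $z\neq0$ in $A_0$ orthogonal to $x,y$.
Then $(xy)^{-1}z$ commutes with $M$, so $z(b)=xy\,b\,r$ for some nonzero $r\in M$ with $r^2$ scalar.
For invertible $b$,
\[
 (Ab)b^{-1}=\spn(1,x,y,xy\,brb^{-1}).
\]
If $r$ is not scalar, it is traceless. Then $brb^{-1}\in\spn(x,y,xy)$, and the displayed space is
$\spn(1,x,y)$, contrary to \eqref{not3}. So $r$ is scalar and $A=M$.

\medskip\noindent\emph{The rank of $q$ is $1$.}
Take $x\in A_0$ with $x^2=1$. Its eigenspaces $B_+,B_-$ have dimension $2$.
Each element $y$ of the radical $P$ of $q$ is a pair of maps $y_+:B_+\to B_-$, $y_-:B_-\to B_+$
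with $y_+y_-=0$ and $y_-y_+=0$.

If $l\le3$, then $P$ is spanned by one such pair, possibly zero. In suitable bases $y_+,y_-$ are
both diagonal. So $y$ is a limit of pairs $(g,\varepsilon g^{-1})$ with $\varepsilon\ne0$, and $T$ is
a limit of restrictions of tensors from the preceding case.

Let $l=4$, so that $\dim P=2$. Fix bases of $B_\pm$ and a general $b=b_++b_-$.
Then $\dim Ab-2$ is the dimension of the span of the two linear forms
\begin{equation}\label{twoforms}
 y\mapsto\det(y_+b_+,b_-),\qquad y\mapsto\det(b_+,y_-b_-)
\end{equation}
on $P$. They are not both zero, so they are independent by \eqref{not3}. In particular,
for general $y$ both $y_+$ and $y_-$ are nonzero. Then they have rank one, and
$y_-=f(y)\adj y_+$ for a rational function $f$ of degree zero. If $y\mapsto y_+$ were injective,
the entries of $y_+$ would be coprime, $f$ would be constant, and the forms \eqref{twoforms}
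would be proportional. Therefore $y_+=\ell(y)g$ and $y_-=\ell'(y)\adj g$, where $g$ is a fixed
matrix of rank one and $\ell,\ell'$ are independent linear forms. So $A$ is spanned by
the projections onto $B_\pm$, by $(g,0)$ and by $(0,\adj g)$. That is, $A=E$.
The module is regular since $Ab=B$.

\medskip\noindent\emph{The form $q$ is zero.}
Suppose that $xyb\ne0$ for some $x,y\in A_0$ and $b\in B$. Then $x,y$ generate $\Lambda$,
and $B=\Lambda b$ is the regular module. Let $z\in A_0$ and write $zb=rb$ with $r\in\Lambda$.
Then $zwb=\bar w\,rb$ for $w\in\Lambda$, where the bar changes the sign of the odd part.
From $z^2=0$ we see that $r$ has no constant term. So $\bar wr=rw$ for all $w$, and $z=r$.
Thus $A\subseteq\Lambda$.

Otherwise $A_0\subseteq\Hom(B/B',B')$, where $B'=A_0B$. The case $B'=0$ is trivial.
If $\dim B'$ is $3$ or $1$, then $\C1+\Hom(B/B',B')$ is the algebra $S$, and $B$ is its regular
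or its dual module respectively. Let $\dim B'=2$. If $l=4$, then $A_0$ is a hyperplane in
$\Hom(B/B',B')$. So $A_0b=B'$ for general $b$, contrary to \eqref{not3}.
If $l\le3$, then by closedness we may take $A_0$ to be a general pencil in $\Hom(B/B',B')$.
Such a pencil is diagonalizable. Then $A$ is conjugate to $\spn(1,u,v)\subset E$ acting on $E$.

\medskip
This proves Theorem \ref{eqs}. For $l=4$ we have proved more.

\begin{corol}\label{concise}
Let $T\in\cX_3$ be concise of format $4\times4\times4$. Then at least two factors contain a
vector with an invertible slice. If $T(a_0)$ is invertible, then $T(a_0)^{-1}T(A)$ is
an algebra isomorphic to $M$, $E$, $\Lambda$ or $S$.
\end{corol}

\begin{proof}
In \S\ref{case44} we found an invertible slice. Starting from any such slice, we showed that $A$ is
one of the four algebras, and that $B$ or $C$ is its regular module. The vector $1$ of this module
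gives a second invertible slice.
\end{proof}

\section{The points of $\cX_N$}\label{sec:points}

\begin{theo}\label{points}
Let $N\ge3$. A tensor lies in $\cX_N$ if and only if it is a restriction of $\tau_M$, $\tau_E$,
$\tau_\Lambda$, or $\tau_{S,j}$ for some $j$.
\end{theo}

We first write a given point of $\cX_N$ as a restriction of a concise one. The corresponding
idea for secant varieties is developed by Jagie{\l}{\l}a and Jelisiejew \cite{JJ}.

Let $R=\C[[t]]$ and $K=\C((t))$. A \emph{lattice} is a free $R$-submodule of rank $4$ of
$M\otimes K$. An \emph{order} is a lattice which is a subring containing $1$. For lattices $L,L'$,
let $LL'$ be the lattice spanned by the products, and let
$L^\sharp=\{x:\tr(xL)\subseteq R\}$. Then $L^{\sharp\sharp}=L$ and
$L^\sharp/tL^\sharp=(L/tL)^*$.

Call $(L_1,\dots,L_N)$ \emph{admissible} if $\tr(L_1\cdots L_N)\subseteq R$. Then $\mu_N$ induces a
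tensor on $\prod_iL_i/tL_i$, the \emph{reduction}. It lies in $\cX_N$, because the equations of
$\cX_N$ hold over $K$ and hence modulo $t$. Call the tuple \emph{maximal} if
\[
 L_i=(L_{i+1}\cdots L_NL_1\cdots L_{i-1})^\sharp\quad\text{for all } i.
\]
The reduction of a maximal tuple is concise: if $x\in L_i$ has zero slice modulo $t$, then
$x/t\in L_i$. Every admissible tuple is contained in a maximal one. Indeed, replace $L_1,\dots,L_N$
in turn by the right hand side above. An equality, once obtained, persists when the other lattices
are enlarged admissibly. A \emph{gauge change} replaces $L_i$ by $g_{i-1}L_ig_i^{-1}$, where
$g_i\in\mathbf{GL}_2(K)$ and indices are taken modulo $N$. It preserves maximality and the reduction.

\begin{lemma}\label{orders}
Let $N\ge3$. After a gauge change, a maximal tuple has $L_j=\Omega^\sharp$ for one index $j$ and
$L_i=\Omega$ for $i\ne j$, where $\Omega$ is an order and $\Omega/t\Omega$ is isomorphic to
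$M$, $E$, $\Lambda$ or $S$.
\end{lemma}

\begin{proof}
Let $N=3$. By Corollary \ref{concise}, after a cyclic shift there are $a\in L_1$ and $b\in L_2$
whose slices are invertible modulo $t$. This means $aL_2=L_3^\sharp=L_1b$. In particular $a,b$ are
invertible matrices. Replace the triple by $(a^{-1}L_1,L_2b^{-1},bL_3a)$. Then
$\Omega:=L_1=L_2=L_3^\sharp$ contains $1$, and $\Omega\Omega\subseteq\Omega$ by admissibility.
Corollary \ref{concise} with $a_0=1$ identifies the algebra $\Omega/t\Omega$.

Let $N\ge4$. The triple $(L_1,L_2,(L_1L_2)^\sharp)$ is admissible and its last member contains
$L_3\cdots L_N$, so it is maximal. By the case $N=3$, after a gauge change one of $L_1,L_2$ is an
order. Call it $L_i$. By maximality $L_{i+1}$ is the dual of a right $L_i$-module, so
$L_iL_{i+1}=L_{i+1}$. Likewise $L_{i-1}L_i=L_{i-1}$. Hence the tuple with $L_i$ deleted is maximal.
By induction a gauge change brings it to the stated form, with some order $\Omega$. Apply the same
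change to the whole tuple, using equal matrices on the two sides of $L_i$.
Since $\Omega^\sharp$ is an $\Omega$-bimodule, maximality now gives
$L_i=(\Omega\cdots\Omega^\sharp\cdots\Omega)^\sharp=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
One direction is Lemma \ref{easy}. Let $T\in\cX_N$. A point in the closure of the image of a polynomial
map is the value at $t=0$ of the image of a $K$-point; see \cite[\S20.6]{BCS}.
So there are $\C$-linear maps $\phi_i:V_i\to M\otimes K$ with
\[
 \tr(\phi_1(v_1)\cdots\phi_N(v_N))\in T(v_1,\dots,v_N)+tR .
\]
For large $e$ the lattices $R\phi_i(V_i)+t^e(M\otimes R)$ form an admissible tuple. Enlarge it to a
maximal one. Then $T$ is a restriction of its reduction, which by Lemma \ref{orders} is
$\tau_{O,j}$ for one of the four algebras. Now use \eqref{frob}.
\end{proof}

The $R$-span of each basis in \eqref{bases} lies between $t^2(M\otimes R)$ and $M\otimes R$.
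So the dual bases have poles of order at most $2$. Consequently every $T\in\cX_N$ satisfies
\[
 \tr(\phi_1\cdots\phi_N)=t^2\,T+O(t^3)
\]
for some linear maps $\phi_i$ which are polynomials of degree at most $2$ in $t$.
In the language of \cite{CGFW}, approximation degree two reaches the whole boundary.

\begin{corol}\label{boundary}
Let $N\ge3$ and $\dim V_i=4$ for all $i$. The complement in $\cX_N$ of the orbit of $\mu_N$ has exactly
$N+1$ irreducible components. They are the orbit closure $Z_0$ of $\tau_E$ and, for $1\le i\le N$,
the closure $Z_i$ of the set of restrictions of $\mu_N$ whose $i$th map is singular.
\end{corol}

\begin{proof}
Put $h=e_1-e_2$ and $w=u+v$ in $E$. As $t\to0$, the structure constants of $E$ in the bases
$(1,th,w,thw)$ and $(1,th,tu,tv)$ tend to those of $\Lambda$ and $S$. By \eqref{frob}, all restrictions
of $\tau_E,\tau_\Lambda,\tau_{S,j}$ therefore lie in $Z_0$. By Theorem \ref{points} the irreducible
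sets $Z_0,\dots,Z_N$ cover the complement of the orbit.

For $i\ge1$ the points of $Z_i$ are not concise in the factor $i$. So $Z_i$ misses the orbit and does
not contain $\tau_E$. Let $T_i\in Z_i$ be obtained from a map onto the traceless matrices in the factor
$i$ and isomorphisms elsewhere. It is concise in the other factors, so $T_i\notin Z_j$ for $j\ne0,i$.

Finally, group all factors except $i$ and $i+1$ into one, and consider the $4\times4$ minors of the
slice at $x\in V_i$, in any bases. For $\tau_E$ they are scalar multiples of the determinant of
left multiplication by $x$ in $E$. This is a product of linear forms, so the minors are products of
linear forms for every point of $Z_0$. For $\mu_N$ and for $T_i$, some minor is the square of a quadratic
form of rank $4$ or $3$ respectively. So neither is in $Z_0$.
\end{proof}

\section{The defining polynomials of $\cX_N$}\label{sec:bounded}

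Place the factors, which we now call \emph{sites}, on a circle. The \emph{cut} $c$ lies between the
sites $c$ and $c+1$, and the cuts $0$ and $N$ coincide. A set $\Sigma$ of cuts containing $0$ divides the
circle into arcs. Let $T_\Sigma$ be $T$ regarded as a tensor with one factor
$V_I=\bigotimes_{i\in I}V_i$ for each arc $I$.

\begin{theo}\label{bounded}
Let $k=96\cdot12^5$. Then $T\in\cX_N$ if and only if $T_\Sigma\in\cX_{|\Sigma|}$ for all $\Sigma$ with
$|\Sigma|\le k$. Consequently $\cX_N$ is the zero set of polynomials whose degrees are bounded by a
constant independent of $N$ and of the spaces $V_i$.
\end{theo}

We have not tried to make $k$ small. The second statement follows from the first. Indeed, for $n\le k$
the variety $\cX_n$ in any format is defined by the $5\times5$ minors of the one-site flattenings, together
with the equations of $\cX_n$ in the format $4\times\dots\times4$ applied to all restrictions.

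In the first statement necessity is clear. So let $T\ne0$, and assume that
$T_\Sigma\in\cX_{|\Sigma|}$ whenever $|\Sigma|\le k$. Two cuts $c,c'$ define a flattening of $T$, whose
rank $r(c,c')$ is at most $4$ by the assumption for $\Sigma=\{0,c,c'\}$.

Let $W_c$ be the quotient of $V_1\otimes\dots\otimes V_c$ by the kernel of the flattening at $0,c$.
Then $W_0=\C$, and $T$ identifies $W_N$ with $\C$. Tensoring with $v\in V_i$ gives a map
$\rho_i(v):W_{i-1}\to W_i$, which we write on the right. Thus $T=\rho_1(v_1)\cdots\rho_N(v_N)$.
The tensor $T_\Sigma$ has the same spaces $W_c$ for $c\in\Sigma$, and its maps $\rho_I$ are products
of the $\rho_i$.

Call a tensor \emph{open} if some cut $c$ has $r(c,c')\le2$ for all $c'$. Starting the above construction at $c$
writes an open tensor as a product of matrices of size at most $2\times2$, so it lies in $\cR_N$.
We assume from now on that $T$ is not open.

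\subsection{Models}

A \emph{model} of a tensor is an expression of it as $\lambda(\phi_1(v_1)\cdots\phi_N(v_N))$, with
$\phi_i$ linear, of one of the following two kinds. In the first, all $\phi_i$ take values in
$O\in\{M,E,\Lambda\}$ and $\lambda$ is as in \eqref{frob}. In the second, one $\phi_j$ takes values in the
bimodule $S^*$, the others in $O=S$, and $\lambda$ is evaluation at $1$. By Theorem \ref{points} a tensor
is in $\cX_N$ if and only if it has a model. This also holds for $N\le2$, where $\cX_N=\cR_N$.

Given a model of a nonzero tensor, let $P_c$ be the span of the products
$\phi_1(v_1)\cdots\phi_c(v_c)$, with $P_0=\C1$. Then $1\le\dim P_c\le4$.
There are natural surjections $\pi_c:P_c\to W_c$, with $\pi_N=\lambda$ and
\begin{equation}\label{intertwine}
 \pi_i(p\,\phi_i(v))=\pi_{i-1}(p)\,\rho_i(v).
\end{equation}
Call $i$ a \emph{unit site} if $\phi_i(V_i)\subseteq O$ contains a unit. Call it \emph{good} if
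moreover $\dim P_i=\dim P_{i-1}$, and \emph{bad} if it is not good. At a good site,
$P_i=P_{i-1}g$ for every unit $g\in\phi_i(V_i)$.

\begin{lemma}\label{fewbad}
If $|\Sigma|\le k/2$, then $T_\Sigma$ has a model with at most $11$ bad sites.
\end{lemma}

\begin{proof}
For each $c\in\Sigma$ add a cut $c'$ with $r(c,c')\ge3$. This gives $\Sigma'$ with $|\Sigma'|\le k$
such that $T_{\Sigma'}$ is not open. We claim that in a model of $T_{\Sigma'}$ at most two sites
are not unit sites.

For $\Lambda$ and $S$ the non-units form an ideal with cube, respectively square, zero. So the claim
follows from $T\ne0$. For $M$ and $E$, note that a tensor is open if one can insert at some cut of its
model, without changing the tensor, an idempotent $e$ with $\dim eO=\dim Oe=2$.
A linear space of singular $2\times2$ matrices has a common kernel vector or has all its images in one
line. This gives such an idempotent, so for $M$ all sites are unit sites.
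A linear space of non-units in $E$ lies in $\spn(e_s,u,v)$ for $s=1$ or $s=2$. For $x,x'$ in this ideal and
$y\in E$ we have $xyx'=xe_syx'$. So each $s$ occurs for at most one site. This proves the claim.

Multiplying the maps within each arc of $\Sigma$ gives a model of $T_\Sigma$ with the same property.
Its unit sites form at most three runs of consecutive sites. Along each run $\dim P_c$ does not decrease,
so it changes at most three times. Hence at most $2+9$ sites are bad.
\end{proof}

\subsection{Choice of the cuts}

Call a site $i$ \emph{regular} if some $\rho_i(v)$ is bijective. At a good site of a model, some $\rho_i(v)$ is
surjective by \eqref{intertwine}. So along a run of good sites $\dim W_c$ does not increase, and it drops
at each irregular site. By Lemma \ref{fewbad}, $T_\Sigma$ has at most $11+12\cdot3=47$ irregular sites
when $|\Sigma|\le k/2$. Any $48$ sites of $T$ can be made single arcs with at most $97$ cuts.
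Hence $T$ itself has at most $47$ irregular sites.

The regular sites of $T$ thus form at most $48$ runs. In each run, identify the spaces $W_c$ with one space
$W$ by choosing a bijective $\rho_i(v)$ at every site. For an interval $I$ in the run put
$U_I=\rho_I(V_I)\subseteq\End W$. Then $1\in U_I$, and $U_J\subseteq U_I$ for $J\subseteq I$.
Also $\dim U_I\le4$, since it is the rank of the flattening which separates $I$ from the other sites.

Call $I$ \emph{rich} if it can be divided into $12$ consecutive intervals $J$, its \emph{blocks}, each with
$U_J=U_I$. Then $U_IU_I\subseteq U_I$, so $U_I$ is an algebra. The next lemma is an elementary
factorization of the kind familiar from semigroup theory; compare \cite{Si}.

\begin{lemma}\label{pieces}
An interval $I$ in a run with $\dim U_I\le d$ can be divided into at most $12^d-1$ intervals, each of which is
rich or a single site.
\end{lemma}

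\begin{proof}
Use induction on $d$, assigning $d=0$ to the empty interval. Suppose $I$ is not rich. As long as possible,
cut off the shortest initial segment $J$ with $U_J=U_I$. This happens at most $11$ times.
Remove the last site of each such segment. What remains of $I$ consists of at most $12$ intervals to
which the induction hypothesis applies, and $11+12(12^{d-1}-1)=12^d-1$.
\end{proof}

Apply the lemma to every run, and divide each rich interval into its blocks. Let $\Sigma$ be the set of cuts
whose arcs are these blocks and all remaining single sites. Then
\[
 |\Sigma|\le47+48\cdot12\,(12^4-1)\le k/2 .
\]

\subsection{Proof of Theorem \ref{bounded}}

Take a model of $T_\Sigma$ as in Lemma \ref{fewbad}. We refine it to a model of $T$.
On the arcs outside the rich intervals, which are single sites, we keep the given maps.

Let $I$ be one of the rich intervals. One of its $12$ blocks, say $J$, is good. Let $\pi:P\to W$ be the
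surjection at the left end of $J$. Choose $w\in V_J$ general, so that $g=\phi_J(w)$ is a unit and
$h=\rho_J(w)$ is invertible. For $i\in I$ and $v\in V_i$ we have $\rho_i(v)h\in U_I=U_J$.
So there is a linear map $\theta_i:V_i\to V_J$ with $\rho_J(\theta_iv)=\rho_i(v)h$. Put
\[
 \psi_i(v)=\phi_J(\theta_iv)\,g^{-1}\in O .
\]
Since $J$ is good, $P\phi_J(V_J)\subseteq Pg$, and so $P\psi_i(v)\subseteq P$. Applying \eqref{intertwine}
to both sides of $p\psi_i(v)g=p\phi_J(\theta_iv)$ and cancelling $h$ gives
\begin{equation}\label{lift}
 \pi(p\,\psi_i(v))=\pi(p)\,\rho_i(v),\qquad p\in P .
\end{equation}

For every block $J'$ of $I$ choose $w_{J'}\in V_{J'}$ with $\rho_{J'}(w_{J'})=1$. Let $g_-$ be the product of
the $\phi_{J'}(w_{J'})$ over the blocks before $J$, and $g_+$ the product over $J$ and the blocks after it.
Write $I=\{i_1,\dots,i_2\}$. By \eqref{intertwine} and \eqref{lift}, right multiplication by
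\[
 g_-\,\psi_{i_1}(v_{i_1})\cdots\psi_{i_2}(v_{i_2})\,g_+
\]
maps $P_{i_1-1}$ into $P_{i_2}$ and induces $\rho_{i_1}(v_{i_1})\cdots\rho_{i_2}(v_{i_2})$ on $W$.
On the sites of $I$ we use the maps $\psi_i$, with $g_-$ absorbed into the first and $g_+$ into the last.

Do this for all rich intervals. Passing from left to right, we see that the product of all the new maps
lies in $P_N$, and that $\pi_N=\lambda$ sends it to $\rho_1(v_1)\cdots\rho_N(v_N)=T(v_1,\dots,v_N)$.
If $O=S$, exactly one new map takes values in $S^*$, because the $S^*$-valued arc is not good and so
contributes exactly one factor. Thus $T$ has a model, and $T\in\cX_N$. \qed

\end{document}
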